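\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\tC}{\widetilde C}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\contr}{\mathbin{\lrcorner}}

\title{Cyclic chains, multivector fields and\\ Kontsevich's morphism in one more dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an open subset $M$ of $\R^d$, Cattaneo and Felder constructed a
morphism of $L_\infty$-modules from the negative cyclic chains of
$C^\infty(M)$ to the multivector fields with the divergence as
differential. Their proof rests on an equivariant Stokes theorem for
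compactified configuration spaces. We give a shorter proof of their
theorem. A morphism with all the stated properties is given by a closed
formula in terms of the derivative of Kontsevich's formality morphism on
$M\times\R$. Its verification consists of an integration by parts on $M$
and some algebra. No new weights are introduced and no boundary strata
are examined.
\end{abstract}

\section{Introduction}\label{s-intro}

Let $A$ be the algebra of smooth functions on an open subset $M$ of
$\R^d$. Kontsevich's formality morphism $U$ \cite{K} turns multivector
fields into Hochschild cochains of $A$, and thereby lets them act up to
homotopy on Hochschild and cyclic chains. Tsygan \cite{T} conjectured
that these modules are equivalent to modules of differential forms.
Shoikhet \cite{S} gave an explicit equivalence for Hochschild chains, and
Willwacher \cite{W} showed that it respects Connes' operator $B$.
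Cattaneo and Felder \cite{CF} brought the volume form into the picture.
They constructed a morphism of $L_\infty$-modules from negative cyclic
chains to multivector fields with the divergence as differential, and
obtained from it traces on the star-products of unimodular Poisson
structures.

The proof in \cite{CF} carries out Kontsevich's argument again in a new
setting. It needs a propagator that is not closed, graphs with a third
kind of vertex, an equivariant Stokes formula, an analysis of the
boundary strata of compactified configuration spaces, and a vanishing
lemma for the new propagator. The sequel \cite{CFW} takes the theorem as
input and interprets it as a formality theorem for cyclic chains. A proof
through \cite{S,W} would not avoid the boundary analysis, since
Shoikhet's proof is another Stokes argument, with a marked interior
point.

In this paper we deduce the theorem of \cite{CF} from Kontsevich's
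theorem, which is already needed to state it. We apply the latter on
$M\times\R$, with $t$ the extra coordinate. Every multivector field
$\gamma$ on $M$ has a lift $\hat\gamma$ that is divergence free for the
volume form $e^{-t}dt\,dx$. For such fields, an integration by parts
shows that the boundary point from which Kontsevich's angles are measured
can be moved at will. It follows that the derivative of $U$, in
directions proportional to $e^t$, pairs with cyclic chains compatibly
with all differentials. We evaluate this derivative on an explicit
exponential expression and obtain the morphism, formula \eqref{e-F}
below. The only results we quote are those of Kontsevich collected in
Theorem~\ref{t-K}. We do not claim that our morphism coincides with the
one constructed in \cite{CF}.

Several of the ingredients are known. Moving the reference point is the
idea of Felder and Shoikhet \cite{FS}, developed further in \cite{WC};
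Lemmas \ref{l-ref} and \ref{l-three}(i) are their argument with the
weight $e^{-t}$ added. The integration over the position of the unit in
Lemma \ref{l-three}(ii) is adapted from \cite{W}. The lift $\hat\gamma$
is the canonical lift to the algebra of densities \cite{B,KV}, and
Dolgushev \cite{D} used such an extra variable to study modular
automorphisms. The dual description of chains, and the use of
exponentials to change module structures, appear in \cite{CFW}. What is
new here, to our knowledge, is that these ideas together reduce the
statement on chains to Kontsevich's theorem on cochains, and give formula
\eqref{e-F}.

\subsection*{Notations and conventions}
Vector spaces are real and the Koszul sign rule is in force. We write
$|x|$ for the degree of $x$. Multivector fields, cochains, chains and
forms of order $k$ have the parity of $k$. The variables $u$ and $v$ have
degree $2$, and all maps are extended linearly in $u$. For a product
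$\gamma=\gamma_1\cdots\gamma_n$ in a graded symmetric algebra and a
partition $\{1,\dots,n\}=I\sqcup J$, the sign $\epsilon(I,J)$ is defined
by $\gamma=\epsilon(I,J)\gamma_I\gamma_J$. The volume form on $M$ is
$\Omega=dx_1\cdots dx_d$.

\section{Cochains, chains and Kontsevich's morphism}\label{s-review}

\subsection{Multivector fields and multidifferential operators}
We identify the multivector fields on $M$ with $T=A[\theta_1,\dots,\theta_d]$,
where the $\theta_\nu$ are odd. The divergence is
$\Delta=\Div_\Omega=\sum_\nu\partial_{x_\nu}\partial_{\theta_\nu}$, with
left derivatives. It squares to zero and is a derivation of the odd,
graded symmetric bracket
\[
 \{X,Y\}=\Delta(XY)-(\Delta X)Y-(-1)^{|X|}X\Delta Y
 =\sum_\nu\bigl(\partial_{\theta_\nu}X\,\partial_{x_\nu}Y
 +(-1)^{|X|}\partial_{x_\nu}X\,\partial_{\theta_\nu}Y\bigr).
\]
For a $k$-vector field $X$ this is $(-1)^{k-1}$ times the Schouten
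bracket. Let $\g_S^\Omega$ be the differential graded Lie algebra $T[v]$
with the Schouten bracket and differential $v\Delta$. In $\g_S^\Omega[1]$,
a $k$-vector field times $v^\ell$ has degree $k+2\ell-2$. The
$L_\infty$-structure is the coderivation $Q$ of $S(\g_S^\Omega[1])$ with
components $v\Delta$ and $\{\ ,\ \}$.

A $k$-cochain is a multidifferential operator with $k$ arguments. For a
$k$-cochain $\phi$, a $q$-cochain $\psi$ and $p=k+q-1$, put
\begin{equation}\label{e-G}
\begin{split}
 \{\phi,\psi\}(a_1,\dots,a_p)={}&
 \sum_{j=0}^{k-1}(-1)^{(k-1)q+j(q-1)}
   \phi(a_1,\dots,a_j,\psi(a_{j+1},\dots,a_{j+q}),\dots,a_p)\\
 &+\sum_{j=0}^{q-1}(-1)^{k+j(k-1)}
   \psi(a_1,\dots,a_j,\phi(a_{j+1},\dots,a_{j+k}),\dots,a_p).
\end{split}
\end{equation}
This is $(-1)^{k-1}$ times the Gerstenhaber bracket in the convention of
\cite{CF}. The product of functions is a $2$-cochain $\mu$.

\subsection{Cyclic chains}
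The normalized chains $a=(a_0,\dots,a_p)\in C_p=A\otimes(A/\R)^{\otimes p}$
have degree $-p$. A $k$-cochain acts on them by zero if $k>p+1$, and
otherwise by\footnote{This is $(-1)^{k-1}\phi\cdot a$ in the notation of
\cite{CF}. The term $i=0$ there is our term $i=p+1$, which is absent for
$k=0$.}
\begin{equation}\label{e-L}
\begin{split}
 (-1)^{(k-1)p}L_\phi a={}&\sum_{i=1}^{p-k+1}(-1)^{i(k-1)}
  (a_0,\dots,a_{i-1},\phi(a_i,\dots,a_{i+k-1}),\dots,a_p)\\
 &+\sum_{i=p-k+2}^{p+1}(-1)^{ip}
  (\phi(a_i,\dots,a_p,a_0,\dots,a_{i+k-p-2}),\dots,a_{i-1}).
\end{split}
\end{equation}
The Hochschild differential $b$ satisfies $L_\mu a=(-1)^pba$. Connes'
operator is
\[
 Ba=\sum_{i=0}^p(-1)^{ip}(1,a_i,\dots,a_p,a_0,\dots,a_{i-1}),
\]
and we put $B'a=(-1)^pBa$. The negative cyclic complex $CC^-(A)$ is
$C_{-\bullet}[u]$ with differential $b+uB$. The
Hochschild--Kostant--Rosenberg (HKR) map on chains is
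$H(a)=\frac1{p!}a_0\,da_1\cdots da_p$.

\subsection{Kontsevich's morphism}
For $n\ge1$ and $p\ge0$, let $\tC_{n,p}$ be the space of configurations
of distinct points $z_1=0,z_2,\dots,z_n$ in the open unit disk and
$w_0,\dots,w_p$ on the unit circle, in counterclockwise cyclic order. Put
$s_j=\arg(w_j)/2\pi$. We orient $\tC_{n,p}$ by $ds_0\cdots ds_p$ and the
complex orientation of $z_2,\dots,z_n$. The quotient $C_{n,p}$ by
rotations has dimension $2n+p-2$. We identify it with the slice $w_0=1$,
oriented in the same way by $ds_1\cdots ds_p$. Thus
$\tC_{n,p}=S^1\times C_{n,p}$ as oriented manifolds, with $s_0$ the
coordinate on $S^1$. Mapping the disk to the upper half-plane with
$w_0\mapsto\infty$ identifies $C_{n,p}$ with Kontsevich's configuration
space. The direction at $z$ of the hyperbolic geodesic towards $w$ has
differential
\[
 \alpha(z,w)=\frac1{2\pi}\,d\arg\frac{w-z}{1-\bar zw}.
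\]

Let $X_1,\dots,X_n$ be multivector fields and $f_0,\dots,f_p$ functions
on an open subset $N$ of a Euclidean space. Attach them to the points
$z_1,\dots,z_n,w_0,\dots,w_p$, and give each point its own copy of the
variables $(x,\theta)$. In the next formula $i$ runs over the interior
points, while $j$ runs over all points and $z_j$ denotes the position of
$j$. For any $1$-forms $\kappa=(\kappa_1,\dots,\kappa_n)$ on $\tC_{n,p}$
put
\begin{equation}\label{e-W}
 W_\kappa=\exp\Bigl(\sum_i\sum_{j\ne i}
 \bigl(\alpha(z_i,z_j)-\kappa_i\bigr)E_{ij}\Bigr)
 (X_1\cdots X_nf_0\cdots f_p)\Big|,\qquad
 E_{ij}=\sum_\nu\frac{\partial^2}{\partial\theta^{(i)}_\nu\,\partial x^{(j)}_\nu}.
\end{equation}
Here $1$-forms anticommute with the $E_{ij}$, and the bar means that all
copies of $x$ are set equal and all $\theta$ are set to zero. So
$W_\kappa$ is a form on $\tC_{n,p}$ with values in $C^\infty(N)$.

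If $w$ is a point of the circle, either fixed or one of the $w_j$, we
write $W_w$ for the choice $\kappa_i=\alpha(z_i,w)$. The forms $W_{w_j}$
are built from differentials of rotation-invariant angles, so they
descend to $C_{n,p}$. Kontsevich's morphism is defined by
\begin{equation}\label{e-U}
 f_0\,U_n(X_1\cdots X_n)(f_1,\dots,f_p)=\int_{C_{n,p}}W_{w_0},
 \qquad U_0=\mu .
\end{equation}
Expanding the exponential gives the usual sum over graphs. The function
$f_0$ is not differentiated, because its propagators vanish. If $n\ge1$
and some $f_j$ with $j\ge1$ is constant, the integrand does not involve
$w_j$ and the integral is zero. Hence these cochains act on normalized
chains.

\begin{theorem}[Kontsevich {\cite[Sections 6 and 7]{K}}, with the signs of \cite{AMM}]\label{t-K}
The integrals \eqref{e-U} converge absolutely, graph by graph, and define
graded symmetric maps $U_n$ with the following properties.
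\begin{enumerate}
\item[(i)] $U$ is an $L_\infty$-morphism. That is, for $X=X_1\cdots X_n$,
\[
 \frac12\sum_{I\sqcup J}\epsilon(I,J)\{U(X_I),U(X_J)\}
 =\sum_{I=\{i<j\}}\epsilon(I,J)\,U(\{X_i,X_j\}X_J).
\]
The component $U_1$ is the HKR map: for a $p$-vector field $X$,
\[
 U_1(X)(f_1,\dots,f_p)=\tfrac1{p!}X(df_1,\dots,df_p).
\]
\item[(ii)] $U$ commutes with affine changes of coordinates, and
$U_n(\xi X_2\cdots X_n)=0$ if $n\ge2$ and $\xi$ is an affine vector
field.\footnote{This is stated in \cite{K} for linear $\xi$. Translation
invariance gives the affine case, since
$\partial_\nu=(x_\nu+1)\partial_\nu-x_\nu\partial_\nu$.}
\end{enumerate}
\end{theorem}

\section{The morphism on cyclic chains}\label{s-main}

\subsection{The main result}
Write $\bar\gamma$ for the value of $\gamma$ at $v=0$. Through
$\gamma\mapsto\bar\gamma$ and $U$, the complex $CC^-(A)$ is an
$L_\infty$-module over $\g_S^\Omega$. A second module is $T[u]$, with
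$k$-vector fields in degree $-k$, differential $\Delta$ and trivial
action. An $\R[u]$-linear morphism from the first module to the second is
a family of degree zero maps
$F_n\colon S^n(\g_S^\Omega[1])\otimes CC^-(A)\to T[u]$ such that
\begin{equation}\label{e-rel}
 \Delta F(\gamma;a)=F(Q\gamma;a)
 +\sum_{I\sqcup J}\epsilon(I,J)(-1)^{|\gamma_I|}
   F\bigl(\gamma_I;L_{U(\bar\gamma_J)}a\bigr)
 +(-1)^{|\gamma|}uF(\gamma;B'a).
\end{equation}
This is the relation of \cite[Section 4.1]{CF}; the Hochschild
differential is the term $J=\emptyset$. We write $\gamma\contr\omega$ for
the contraction of a $p$-form $\omega$ with the last $p$ indices of
$\gamma$.

\begin{theorem}[Cattaneo--Felder \cite{CF}]\label{t-main}
For every open $M\subset\R^d$ there is an $\R[u]$-linear morphism
$F\colon CC^-(A)\rightsquigarrow T[u]$ of $L_\infty$-modules over
$\g_S^\Omega$, given by multidifferential operators, with the following
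properties.
\begin{enumerate}
\item[(i)] $F_0(f)=f$ for $f\in C_0=A$, and $F_0=0$ on $C_p$ for $p>0$.
\item[(ii)] For a $k$-vector field $\gamma$, $\ell\ge0$, $a\in C_p$ and
$s=k+\ell-p-1$,
\[
 F_1(\gamma v^\ell;a)=
 \begin{cases}(-1)^pu^s\,\gamma\contr H(a)&\text{if $k\ge p$ and $s\ge0$,}\\
 0&\text{otherwise.}\end{cases}
\]
\item[(iii)] The $F_n$ are equivariant under linear changes of
coordinates. If $\xi$ is an affine vector field and
$\gamma_2,\dots,\gamma_n\in\g_S^\Omega$, then
$F_n(\xi\gamma_2\cdots\gamma_n;a)=\xi\wedge F_{n-1}(\gamma_2\cdots\gamma_n;a)$.
\end{enumerate}
\end{theorem}

We define $F$ in Section \ref{ss-formula} and prove the theorem in
Section \ref{s-proof}.

\subsection{Generating series}
We use the standard device of evaluating all Taylor components on a
generic element. A \emph{series} with values in a graded space $V$ is a
linear map $S(\g_S^\Omega[1])\to V$. Elements of $V$ are constant series,
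supported on $S^0$. A multilinear map $f$ extends to series by composing
$f\circ(G_1\otimes\dots\otimes G_r)$ with the iterated coproduct. An
identity between multilinear maps whose signs follow the sign rule then
holds for series as well. Since $Q$ is a coderivation,
$\partial G=-(-1)^{|G|}G\circ Q$ is an odd derivation for all such
operations.

The generic element is the projection $\tilde\pi$ onto
$S^1=\g_S^\Omega[1]$. Setting $v=0$ and $v=u$ in it gives even series
$\pi$ and $P$, with values in $T$ and $T[u]$. By the definition of $Q$,
\begin{equation}\label{e-MC}
 \partial\pi+\tfrac12\{\pi,\pi\}=0,\qquad
 \partial P+u\Delta P+\tfrac12\{P,P\}=0 .
\end{equation}
For an even series $X$ of multivector fields without constant term, put
\[
 \mu_X=\sum_{n\ge0}\frac1{n!}U_n(X^n),\qquad
 U'_X(Y)=\sum_{n\ge0}\frac1{n!}U_{n+1}(YX^n).
\]
Suppose that $\partial X+\frac12\{X,X\}=0$. Theorem \ref{t-K}(i), applied
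to $\sum_nYX^n/n!$, gives the familiar fact that $U'_X$ is a chain map:
\begin{equation}\label{e-tangent}
 \partial U'_X(Y)+\{\mu_X,U'_X(Y)\}=U'_X(\partial Y+\{X,Y\}).
\end{equation}
Likewise a family of maps $F_n$ is encoded in the series
$F(a)=\sum_nF_n(\tilde\pi^n;a)/n!$, and \eqref{e-rel} becomes
\begin{equation}\label{e-goal}
 (\partial+\Delta)F(a)=F(Da),\qquad D=L_{\mu_\pi}+uB',
\end{equation}
for all $a\in C_p$.

\subsection{The formula}\label{ss-formula}
From now on $N=M\times\R$, with the extra coordinate $x_0=t$ and the
corresponding odd variable $\theta_0=\tau$. Functions and multivector
fields on $M$ are regarded as objects on $N$ that do not depend on $t$ or
$\tau$. A subscript $c$ denotes compact support in $M$. The divergence
for $e^{-t}dt\,\Omega$ and the lift of $\gamma\in T$ are
\[
 \hat\Delta=\Delta+(\partial_t-1)\partial_\tau,\qquad
 \hat\gamma=\gamma+\tau\Delta\gamma .
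\]
For $\gamma,\rho\in T$ we have at once
\begin{equation}\label{e-lift}
 \hat\Delta\hat\gamma=0,\qquad \hat\Delta(e^t\rho)=e^t\Delta\rho .
\end{equation}
The lift preserves brackets, because $\Delta$ is a derivation of the
bracket and $\tau^2=0$. In particular \eqref{e-tangent} holds on $N$ with
$X=\hat\pi$.

If a $p$-cochain $\psi$ on $N$ maps $A^{\otimes p}$ into $e^tA_c$, we
pair it with $a\in C_p$ by
\[
 \langle\psi,a\rangle=(-1)^p\int_Me^{-t}a_0\,\psi(a_1,\dots,a_p)\,\Omega .
\]
Cochains and chains of different orders pair to zero. The pairing applies
to $U'_{\hat\pi}(e^t\rho)$ for $\rho\in T_c$, since this cochain is
linear in $e^t\rho$ and all its other inputs are independent of $t$.

Let $\beta=\beta(x,dx)$ be a compactly supported differential form on
$M$. It acts on $T[u]$ by the operators
$\iota_\beta=\beta(x,\partial_\theta)$ and
$\iota^u_\beta=\beta(x,u\partial_\theta)$, whose graded commutators with
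$\Delta$ are given by
\[
 [\Delta,\iota_\beta]=\iota_{d\beta},\qquad
 [u\Delta,\iota^u_\beta]=\iota^u_{d\beta}.
\]
A multivector field $X$ is determined by the numbers
$(\beta,X)=\int_M(\iota_\beta X)|_{\theta=0}\,\Omega$. Since the integral
of a divergence vanishes,
\begin{equation}\label{e-parts}
 (d\beta,X)+(-1)^{|\beta|}(\beta,\Delta X)=0 .
\end{equation}
With $\beta$ we associate the series
\begin{equation}\label{e-rho}
 \rho_\beta=e^{-\pi/u}\,\iota^u_\beta\,e^{P/u}
 =e^{(P-\pi)/u}\;\beta(x,u\partial_\theta+\partial_\theta P)\,1 ,
\end{equation}
where the exponentials are taken in the wedge product. As $P-\pi$ is
divisible by $u$, the second expression shows that $\rho_\beta$ takes
values in $T_c[u]$. We define $F$ by
\begin{equation}\label{e-F}
 \boxed{\;(\beta,F(a))=\bigl\langle U'_{\hat\pi}(e^t\rho_\beta),a\bigr\rangle\;}
 \qquad\text{for all $\beta$.}
\end{equation}
Each Taylor component of the right-hand side is the integral of a
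multidifferential expression in $\beta$, the $\gamma_i$ and the $a_j$.
Integrating by parts to remove the derivatives from $\beta$, we see that
\eqref{e-F} defines unique multidifferential operators $F_n$ with values
in $T[u]$.

To check the degree, give $k$-vector fields, $k$-cochains and $k$-forms
degree $k$ on the right-hand side. Then $\pi/u$ and $P/u$ have degree
zero, $\rho_\beta$ has the degree of $\beta$, and $U'_{\hat\pi}$
preserves degrees. A $j$-form $\beta$ detects the $j$-vector part of
$F(a)$, which has degree $-j$ in the target. So $F$ has degree zero.

\subsection{Traces}
Let $\pi_0+vh$ be a Maurer--Cartan element of $\g_S^\Omega$, with $\pi_0$
a bivector field and $h$ a function. As explained in \cite{CF}, a
morphism as in Theorem \ref{t-main} yields a trace
$\Tr f=\sum_n\frac1{n!}\int_MF_n((\varepsilon\pi_0+vh)^n;f)\,\Omega$ on
compactly supported functions, for the star-product of
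$\varepsilon\pi_0$. Take for $\beta$ a function equal to $1$ near the
support of $f$. Then $\rho_\beta=\beta e^h$, and \eqref{e-F} gives the
closed form
\[
 \Tr f=\int_Me^{-t}f\;U'_{\varepsilon\hat\pi_0}(e^{t+h})\,\Omega
 =\int_Mfe^h\,\Omega+O(\varepsilon).
\]

\section{Integration by parts and proof of the theorem}\label{s-proof}

\subsection{Moving the reference point}
Call a list of multivector fields and functions on $N$ \emph{admissible}
if one entry is $e^t$ times a $t$-independent field with compact support
in $M$, and the other entries are independent of $t$. For an admissible
list $X_1,\dots,X_n,f_0,\dots,f_p$, put
\[
 \cW_\kappa(X_1)=\int_Me^{-t}\,W_\kappa\,\Omega .
\]
This is an ordinary differential form on $\tC_{n,p}$. Only the first
entry of the list is displayed.

\begin{lemma}\label{l-ref}
If $\hat\Delta X_i=0$ for $i\ge2$, then for all $\kappa$ and $\kappa'$,
\[
 \cW_\kappa(X_1)=\cW_{\kappa'}(X_1)
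 +(\kappa_1-\kappa'_1)\wedge\cW_{\kappa'}(\hat\Delta X_1).
\]
\end{lemma}

\begin{proof}
The operators in \eqref{e-W} have constant coefficients, so they commute
in the graded sense. Passing from $\kappa'$ to $\kappa$ therefore
multiplies the exponential by
\[
 \prod_i\Bigl(1-(\kappa_i-\kappa_i')\sum_{j\ne i}E_{ij}\Bigr).
\]
On the diagonal, the sum of $\partial/\partial x_\nu^{(j)}$ over all $j$
is the total derivative $\partial_{x_\nu}$. Under $\int_Me^{-t}$ it acts
as $0$ for $\nu\ge1$ and as $1$ for $\nu=0$. Subtracting the term $j=i$,
we find that $\sum_{j\ne i}E_{ij}$ acts as $-\hat\Delta$ on the factor
$X_i$. The product thus becomes
$\prod_i(1+(\kappa_i-\kappa'_i)\hat\Delta^{(i)})$, in which only the
factor $i=1$ acts nontrivially.
\end{proof}

The next lemma is all that we need to know about configuration spaces.

\begin{lemma}\label{l-three}
Let $\gamma,\gamma_i\in T$, $\rho\in T_c$, $f\in A_c$ and $a\in C_p$.
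\begin{enumerate}
\item[(i)] If $\phi=U_n(\hat\gamma_1\cdots\hat\gamma_n)$, $n\ge0$, is a
$k$-cochain and $f_0,\dots,f_k$ is admissible, then
\[
 \int_Me^{-t}f_0\,\phi(f_1,\dots,f_k)\,\Omega
 =(-1)^k\int_Me^{-t}f_k\,\phi(f_0,\dots,f_{k-1})\,\Omega .
\]
\item[(ii)] If $\psi_\rho=U_n((e^t\rho)\hat\gamma_2\cdots\hat\gamma_n)$,
$n\ge1$, then $\langle\psi_\rho,Ba\rangle=\langle\psi_{\Delta\rho},a\rangle$.
\item[(iii)] $\langle U_2((e^tf)\hat\gamma),a\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $\phi=\mu$ is clear. For $n\ge1$, Lemma \ref{l-ref} and
\eqref{e-lift} give $\cW_{w_0}=\cW_{w_k}$. The cyclic relabelling of
$w_0,\dots,w_k$ commutes with rotations and multiplies the orientation of
$\tC_{n,k}$ by $(-1)^k$. It therefore does the same on $C_{n,k}$, and the
claim follows from \eqref{e-U}.

(ii) Up to a null set, $\tC_{n,p}$ is the union of $p+1$ pieces, where on
the $i$th piece $w_i$ is the first point after $1$ in the
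counterclockwise direction. The list of boundary points
$(1,w_i,\dots,w_p,w_0,\dots,w_{i-1})$ identifies this piece with the
slice $C_{n,p+1}$, with orientation sign $(-1)^{ip}$. These are the terms
and signs of $Ba$, and the constant function at the point $1$ absorbs no
derivatives. Hence
\[
 (-1)^{p+1}\langle\psi_\rho,Ba\rangle=\int_{\tC_{n,p}}\cW_1(e^t\rho),
\]
where $a_j$ is attached to $w_j$ and the reference point is $1$. Now move
the reference point to $w_0$. Since $z_1=0$, we have $\alpha(z_1,1)=0$
and $\alpha(z_1,w_0)=ds_0$. By Lemma \ref{l-ref} and \eqref{e-lift},
\[
 \cW_1(e^t\rho)=\cW_{w_0}(e^t\rho)-ds_0\wedge\cW_{w_0}(e^t\Delta\rho).
\]
The forms $\cW_{w_0}$ are pulled back from $C_{n,p}$. So the first term
has no component of top degree on $S^1\times C_{n,p}$, and the second
integrates to $-(-1)^p\langle\psi_{\Delta\rho},a\rangle$.

(iii) Here both fields are killed by $\hat\Delta$, so $\cW_\kappa$ does
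not depend on $\kappa$. Choose $\kappa_2=\alpha(z_2,z_1)$, which removes
$E_{21}$ from \eqref{e-W}. The $E_{1j}$ act by zero because $e^tf$ is a
function. Only the $p+1$ terms from $z_2$ to the boundary points remain,
and each has square zero. Thus $\cW_\kappa$ has degree at most $p+1$,
whereas $\dim C_{2,p}=p+2$.
\end{proof}

\subsection{Duality between cochains and chains}
The cyclic symmetry just proved makes the bracket adjoint to the action
on chains.

\begin{lemma}\label{l-adj}
Let $\phi$ be a $k$-cochain as in Lemma \ref{l-three}(i), and let $\psi$
be a $q$-cochain on $N$ mapping $A^{\otimes q}$ into $e^tA_c$. Then for
every chain $a$ of $A$,
\[
 \langle\{\phi,\psi\},a\rangle+(-1)^{(k-1)q}\langle\psi,L_\phi a\rangle=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $a\in C_p$ with $p=k+q-1$. Insert \eqref{e-G} and
\eqref{e-L}. Both summands then carry the overall sign $(-1)^p$, which we
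drop. The term $j=i-1$ of the second sum in \eqref{e-G} has sign
$-(-1)^{i(k-1)}$, so it cancels the term $i$ of the first sum in
\eqref{e-L}.

In the term $j$ of the first sum in \eqref{e-G}, apply Lemma
\ref{l-three}(i) to rotate the arguments by $j+1$ places, which takes the
value of $\psi$ outside $\phi$. This gives the term $i=j+q+1$ of the
second sum in \eqref{e-L}, with sign exponent
\[
 (k-1)q+j(q-1)+k(j+1)\equiv jp+(k+1)(q+1)+1\equiv ip+1\pmod 2 .
\]
So these terms cancel too.
\end{proof}

For series $\rho$ with values in $T_c[u]$, put
\[
 \Psi(\rho,a)=\langle U'_{\hat\pi}(e^t\rho),a\rangle,\qquad
 \cD\rho=\partial\rho+u\Delta\rho+[\Delta,\pi]\rho,
\]
where $[\Delta,\pi]\rho=\Delta(\pi\rho)-\pi\Delta\rho$. The following
identity is the formality of cyclic chains, in the dual form described in
\cite{CFW}.

\begin{proposition}\label{p-dual}
For $a\in C_p$ we have
$\partial\Psi(\rho,a)=\Psi(\cD\rho,a)+(-1)^{|\rho|}\Psi(\rho,Da)$.
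\end{proposition}

\begin{proof}
In \eqref{e-W}, a $\tau$-derivative of one factor always comes with a
$t$-derivative of a \emph{different} factor. Hence, on arguments from
$A$, the cochain $\mu_{\hat\pi}$ agrees with $\mu_\pi$, and
$U'_{\hat\pi}(Y)$ vanishes whenever $Y$ is divisible by $\tau$. Modulo
multiples of $\tau$,
\[
 \{\hat\pi,e^t\rho\}\equiv e^t\bigl(\{\pi,\rho\}+(\Delta\pi)\rho\bigr)
 =e^t[\Delta,\pi]\rho .
\]
Now pair \eqref{e-tangent}, for $X=\hat\pi$ and $Y=e^t\rho$, with $a$.
Lemma \ref{l-adj}, applied to the even series $\mu_{\hat\pi}$, gives
\[
 \partial\Psi(\rho,a)=\Psi(\partial\rho+[\Delta,\pi]\rho,a)
 +(-1)^{|\rho|}\Psi(\rho,L_{\mu_\pi}a).
\]
In Lemma \ref{l-three}(ii) both sides vanish unless $\psi_\rho$ is a
$(p+1)$-cochain. That identity can therefore be written as
$\langle\psi_{\Delta\rho},a\rangle+(-1)^{|\psi_\rho|}\langle\psi_\rho,B'a\rangle=0$.
For series this reads
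\[
 0=\Psi(\Delta\rho,a)+(-1)^{|\rho|}\Psi(\rho,B'a).
\]
Adding $u$ times this equation to the previous one proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}
We begin with the relation \eqref{e-goal}. For even $G$ we have
$\Delta e^G=(\Delta G+\frac12\{G,G\})e^G$, and the double commutator
$[[\Delta,\pi],\pi]$ is multiplication by $\{\pi,\pi\}$. The two
equations \eqref{e-MC} therefore say that
\[
 e^{-\pi/u}\circ(\partial+u\Delta)\circ e^{\pi/u}=\cD,\qquad
 (\partial+u\Delta)e^{P/u}=0 .
\]
Consequently
\[
 \cD\rho_\beta=e^{-\pi/u}(\partial+u\Delta)\,\iota^u_\beta\,e^{P/u}
 =e^{-\pi/u}\,[u\Delta,\iota^u_\beta]\,e^{P/u}=\rho_{d\beta}.
\]
Apply $\partial$ to the definition \eqref{e-F}. Proposition \ref{p-dual}
gives
\[
 (-1)^{|\beta|}(\beta,\partial F(a))=(d\beta,F(a))+(-1)^{|\beta|}(\beta,F(Da)).
\]
By \eqref{e-parts} this is $(\beta,(\partial+\Delta)F(a))=(\beta,F(Da))$.
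As $\beta$ is arbitrary, $F$ is a morphism of $L_\infty$-modules.

\medskip\noindent\emph{Property (i).}
Let $\beta$ be a $j$-form. The constant term of $\rho_\beta$ is $\beta$
if $j=0$, and zero otherwise. Since $U_1$ is the identity on functions,
$(\beta,F_0(a))$ equals $\int_M\beta a_0\,\Omega$ if $j=p=0$, and
vanishes in all other cases.

\medskip\noindent\emph{Property (ii).}
The linear part of \eqref{e-F} has two contributions. The first is $U_2$
applied to $\hat\pi$ and to $e^t$ times the constant term of
$\rho_\beta$. It vanishes by Lemma \ref{l-three}(iii). The second is
$U_1$ applied to $e^t$ times the linear term of $\rho_\beta$. By
\eqref{e-rho}, this linear term is
$u^{-1}(\iota_\beta^uP-\pi\,\iota_\beta^u1)$. On $\gamma v^\ell$ it gives
$u^{j+\ell-1}\iota_\beta\gamma$, except when $j=\ell=0$, where it gives
zero. The pairing with $a\in C_p$ vanishes unless $j=k-p$, and in that
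case Theorem \ref{t-K}(i) yields
\[
 \langle U_1(e^t\iota_\beta\gamma),a\rangle
 =(-1)^p\int_M(\iota_\beta\gamma)\contr H(a)\,\Omega
 =(-1)^p(\beta,\gamma\contr H(a)).
\]
The exponent $j+\ell-1$ is then $s$, and the exceptional case $j=\ell=0$
is precisely the case $k\ge p$, $s<0$.

\medskip\noindent\emph{Property (iii).}
A linear change of coordinates extends to $N$ by fixing $t$. It commutes
with $\Delta$, with the lift and with $U$, and it rescales the integrals
on the two sides of \eqref{e-F} by the same constant. So $F$ is
equivariant.

Let $\xi=\sum\xi^\nu\theta_\nu$ be affine. Adjoin an odd parameter $\eta$
and replace $\tilde\pi$ by $\tilde\pi+\eta\xi$. The lift $\hat\xi$ is an
affine vector field on $N$, so $U'_{\hat\pi}$ does not change, by Theorem
\ref{t-K}(ii). In \eqref{e-rho} the operator $\iota_\beta^u$ is
conjugated by $e^{\eta\xi/u}$. Let $\beta'$ be obtained from $\beta$ by
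the substitution $dx_\nu\mapsto dx_\nu-\eta\xi^\nu$. Then
\[
 e^{-\eta\xi/u}\,\iota^u_\beta\,e^{\eta\xi/u}=\iota^u_{\beta'},\qquad
 e^{-\eta\xi}\,\iota_\beta\,e^{\eta\xi}=\iota_{\beta'}.
\]
By the first identity, $\rho_\beta$ is replaced by $\rho_{\beta'}$. By
the second, $(\beta',X)=(\beta,e^{\eta\xi}X)$ for all $X$, because $\xi$
vanishes at $\theta=0$. Hence $F(a)$ is replaced by $(1+\eta\xi)F(a)$.
The coefficient of $\eta$ in this statement is
$F_n(\xi\gamma_2\cdots\gamma_n;a)=\xi\wedge F_{n-1}(\gamma_2\cdots\gamma_n;a)$,
which completes the proof.\qed

\end{document}
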